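# Shortest paths in Ricci-flat graphs with random edge weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of a $d$-regular graph, with adjacency matrix $A$, independent weights that are exponential with mean 1 or uniform on $(0,1)$. The first-moment estimate for the cost of the cheapest $x$–$y$ path is the time $\tau$ at which the matrix entry $e^{\tau A}(x,y)$ reaches 1. This estimate is known to be sharp for complete graphs, hypercubes and certain other Cartesian powers. We show that, as $d\to\infty$, it is sharp for every graph that is Ricci-flat in the sense of Chung and Yau. This includes every Cayley graph of an abelian group, and every Cayley graph with a conjugation-invariant generating set. The cost is $(1+o(1))\tau$ for all pairs with $\tau$ bounded away from 0 and, in a finite graph, for almost all pairs, however small $\tau$ may be. We assume no product structure, no expansion, and no relation between degree and order. For bounded $\tau$ and fixed $k$, the same formula gives the cost of the $k$th successive edge-disjoint shortest path.

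## 1. Introduction

Let $G$ be a connected simple $d$-regular graph, finite or infinite, whose edges carry independent weights, either all $\mathrm{Exp}(1)$ or all $U(0,1)$. The *cost* of a path is the total weight of its edges, and its *length* is their number. For distinct vertices $x,y$, let $T=T(x,y)$ be the least cost of an $x$–$y$ path.

For $G=K_n$, Janson [Jan99] showed that $T/(\ln n/n)\to1$ in probability. Gerke, Mezei and Sorkin [GMS20] determined the cost $X_k$ of the $k$th successive shortest path in $K_n$, that is, the cheapest $x$–$y$ path sharing no edge with the $k-1$ found before it. They proposed the same question for other graphs. There, even $X_1=T$ is known only for particular families. We obtain one formula for a broad class of graphs.

The candidate formula comes from the first moment. Let $A$ be the adjacency matrix, and let $Q=A/d$ be the transition matrix of simple random walk. A given path of length $\ell$ costs at most $t$ with probability at most $t^\ell/\ell!$, so
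$$
\mathbb P(T\le t)\le m_t(x,y):=e^{tA}(x,y)=\sum_{\ell\ge0}Q^\ell(x,y)\frac{(dt)^\ell}{\ell!}. \tag{1.1}
$$
Following Martinsson [Mar18], define the *critical time* $\tau=\tau(x,y)$ by
$$m_\tau(x,y)=1.$$

Our hypothesis is that consecutive steps of a walk can be exchanged. Write $N(v)$ for the set of neighbours of $v$. The graph $G$ is **Ricci-flat** if its walks of length two admit a permutation of the form
$$\Theta(u,v,z)=(u,v',z)$$
such that, for each adjacent pair $(u,v)$, the map $z\mapsto v'$ is a bijection from $N(v)$ to $N(u)$. (Chung and Yau [CY96] phrase this through local maps $\eta_1,\dots,\eta_d$ at $u$. The two forms are related by $\Theta(u,v,\eta_iv)=(u,\eta_iu,\eta_iv)$.)

A Cayley graph whose generating set is closed under conjugation is Ricci-flat: take $\Theta(u,ua,uab)=(u,uaba^{-1},uab)$. In particular, all Cayley graphs of abelian groups are Ricci-flat. So are Cartesian products of Ricci-flat graphs.

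**Theorem 1.1.** *For every $\varepsilon>0$ there are $c>0$ and $d_0$ such that, in every Ricci-flat graph of degree $d\ge d_0$,*
$$
\mathbb P\big(|T-\tau|>\varepsilon\tau\big)\le e^{-cd\tau}\qquad\text{and}\qquad|\mathbb ET-\tau|\le\varepsilon\tau \tag{1.2}
$$

*(i) for all $x,y$ with $\tau(x,y)\ge\varepsilon$; and*

*(ii) if $G$ has $n<\infty$ vertices, for every $x$ and all but at most $n^\varepsilon$ vertices $y$.*

The entries of $Q^\ell$ are at most $1/d$ for $\ell\ge1$, so $m_t(x,y)\le e^{dt}/d$. Hence
$$d\tau\ge\ln d, \tag{1.3}$$
and the failure probability in (1.2) tends to 0 as $d\to\infty$.

For $K_n$ we have $m_t=(e^{(n-1)t}-e^{-t})/n$, and we recover Janson's $\ln n/n$. For opposite corners of the hypercube, $m_t=\sinh^d t$, and we recover Martinsson's $\ln(1+\sqrt2)$ [Mar16].

The upper bound comes from the following statement, which has no exceptional pairs. It says that if there are many walks of some one length, then there is a cheap path.

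**Theorem 1.2.** *For every $B\ge1$ there is $c>0$ with the following property. If $G$ is Ricci-flat and $Q^\ell(x,y)\ge e^{-\beta_0\ell}$, where $\ell\ge1$ and $0\le\beta_0\le B$, then*
$$
\mathbb E\,e^{cdT}\le\exp\big((1+o(1))\,c\,e^{\beta_0-1}\ell\big).
$$
*In particular, $\mathbb ET\le(1+o(1))e^{\beta_0-1}\ell/d$. The $o(1)$ is as $d\to\infty$, uniformly in $G,x,y,\ell,\beta_0$.*

The exponential bound in (1.2) is strong enough to let us delete earlier paths. Put $X_k=\infty$ if there is no $k$th path.

**Theorem 1.3.** *For every $k$ and $\varepsilon>0$ there is $d_0$ such that, in every Ricci-flat graph of degree $d\ge d_0$,*
$$\mathbb P\big(|X_k-\tau|>\varepsilon\tau\big)\le\varepsilon$$
*whenever $\varepsilon\le\tau\le1/\varepsilon$. If $G$ has $n<\infty$ vertices, the same holds for every $x$ and all but at most $n^\varepsilon$ of the vertices $y$ with $\tau\le1/\varepsilon$.*

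We record two consequences of Theorem 1.1. The first gives a condition under which Janson's formula survives.

**Corollary 1.4.** *Consider Ricci-flat graphs with $n$ vertices and degree $d\to\infty$. Suppose that the rate-1 continuous-time random walk from $x$ is within $o(1)$ of uniform, in total variation, by time $(1+o(1))\ln n$. Then for a uniformly random $y$,*
$$\frac{T(x,y)}{\ln n/d}\to1\quad\text{in probability.}$$

For example, the transposition graph on the symmetric group $S_r$ mixes at time $\frac12r\ln r$ [DS81]. So two typical permutations are joined at cost $(2+o(1))\ln r/r$.

**Corollary 1.5.** *Let $S\subset\mathbb Z^r\setminus\{0\}$ be a finite symmetric generating set. As $|S|\to\infty$, uniformly in $r$, $S$ and $v\in\mathbb Z^r\setminus\{0\}$, the time constant of the Cayley graph satisfies*
$$
\lim_{j\to\infty}\frac{\mathbb ET(0,jv)}{j}=(1+o(1))\sup_{\theta\in\mathbb R^r}\frac{\langle\theta,v\rangle}{\sum_{a\in S}e^{\langle\theta,a\rangle}}.
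$$

This determines the asymptotic limit shape of every spread-out lattice, in any dimension and for any shape of neighbourhood.

**Remark 1.6.** Some hypothesis on $G$ is needed. On the $d$-regular tree, $\mathbb ET$ is the graph distance, while $m_t(y,y)\ge\cosh(t\sqrt d)$ makes $\tau$ smaller by a factor $O(\ln d/\sqrt d)$.

Exceptional pairs are also unavoidable. In $\mathbb Z_2^{r+1}$ with generators $e_i$ and $e_i+e_0$ ($1\le i\le r$), we have $m_t(0,e_0)=(\cosh^r(2t)-1)/2$, so $\tau=\Theta(d^{-1/2})$. With probability bounded away from 0, one of the $d$ paths of length two from $0$ to $e_0$ costs less than $\tau/2$.

### 1.1. Intuition

Think of an infection spreading from $x$. With $j$ steps of the walk still to be made, give a vertex $v$ the value $Q^j(v,y)$. If the infection were a branching random walk, the expected total value of its particles would grow exactly as (1.1) predicts.

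Two things can go wrong. A few very valuable particles may dominate the expectation, although typically they are never born. Or the particles may be so crowded that they land on one another. A single entropy inequality, Lemma 3.2, controls both. Read forwards, it shows that a small population can avoid the first danger. Read backwards from $y$, it shows that a large population can avoid the second.

The two dangers can meet. In $K_n\,\square\,\mathbb Z$, the infection must almost fill one copy of $K_n$ before it has a fair chance of entering the next. Here we use $\Theta$ directly: we postpone the difficult step until there are order $d$ parallel edges across which to make it.

### 1.2. Context

The first-moment bound for the hypercube is due to Durrett; see [FP93]. The closest earlier work is Martinsson's [Mar18] on Cartesian powers $H^r$, with $H$ fixed and $r\to\infty$. He characterises when the critical time is correct, by an entropy-type condition on the conditioned walk. He verifies this condition when $H$ is a Cayley graph with a conjugation-invariant generating set. For our weight distributions, Theorem 1.1 contains that case and removes the need to take a power. His criterion also covers irregular and directed base graphs, which we do not treat.

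On the nearest-neighbour lattice in high dimension, the time constant along an axis was studied in [Kes86, Dha88, AT25], and the one along the diagonal was found in [Mar18]. Dey and Kim [DK26a, DK26b] study spread-out lines and cycles. For Erdős–Rényi graphs, see [BHH11]. Several of these works describe fluctuations, whereas our results are of first order.

Lemma 3.2 is a discrete-time relative of Hamilton's gradient estimate [Ham93]. For gradient estimates on Ricci-flat graphs, see [CY96, BHL+15]. Following only a selected part of a branching population is a familiar device; see for example [BD97].

### 1.3. Edge weight distributions

The bound (1.1) holds for both distributions. If $w$ is exponential, then $1-e^{-w}$ is uniform and at most $w$. It therefore suffices to prove Theorem 1.2 for exponential weights.

## 2. Open problems

### 2.1. Close pairs

Theorem 1.2 requires bounded $\beta_0$, so it misses unusually close pairs such as neighbours in the hypercube. We expect the first moment to be sharp for these too, in the following sense.

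**Conjecture 2.1.** *For Ricci-flat graphs with $d\to\infty$, if $m_t(x,y)\to\infty$ then $T\le(1+o(1))t$ with high probability.*

### 2.2. More paths and other graphs

We expect Theorem 1.3 to hold uniformly for $k=o(\ln d)$, with no upper bound on $\tau$. The result of [GMS20] for $K_n$ shows that this range would be best possible. It would also be interesting to know whether Ricci-flatness can be weakened to nonnegative Ollivier or Bakry–Émery curvature.

## 3. Walks in Ricci-flat graphs

In an abelian group, any step of a walk can be moved to the front. The first lemma does this in general.

**Lemma 3.1.** *For each vertex $v$ and $j\ge1$, there is a bijection $W\mapsto(Y_1,\dots,Y_j)$ from the walks $W=(W_0,\dots,W_j)$ starting at $v$ to $N(v)^j$, with the following property. If $W$ is random and the probability of a walk depends only on its endpoint, then each $(Y_i,W_j)$ has the same law as $(W_1,W_j)$.*

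*Proof.* For $0<i<j$, let $\Theta_i$ apply $\Theta$ to $(W_{i-1},W_i,W_{i+1})$. Apply $\Theta_{i-1},\dots,\Theta_1$ in that order, and let $Y_i$ be the vertex in position 1 of the resulting walk. Each $\Theta_i$ permutes the walks with given ends, which proves the assertion about laws.

The vertex $Y_i$ depends only on $W_0,\dots,W_i$. With $W_0,\dots,W_{i-1}$ fixed, the map $W_i\mapsto Y_i$ is a composition of bijections
$$N(W_{i-1})\to N(W_{i-2})\to\dots\to N(W_0).$$
So the whole map is a bijection. ∎

Let $\varphi$ be a function from the vertices to $[0,1]$, and put $\varphi_j=Q^j\varphi$. If $\varphi_j(v)>0$, the *$\varphi$-walk* of length $j$ from $v$ gives each walk $W$ from $v$ the probability $d^{-j}\varphi(W_j)/\varphi_j(v)$. Given its first $i$ steps, the rest is the $\varphi$-walk of length $j-i$ from $W_i$. The first $i$ steps have probability $d^{-i}e^\xi$, where
$$\xi=\ln\frac{\varphi_{j-i}(W_i)}{\varphi_j(v)}.$$
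Writing $\xi^\pm$ for the positive and negative parts, it follows that
$$
\xi\le i\ln d,\qquad\mathbb Ee^{-\xi}\le1,\qquad\mathbb E\xi^-\le e^{-1}\mathbb Ee^{-\xi}<\tfrac12. \tag{3.1}
$$

**Lemma 3.2.** *For the $\varphi$-walk of length $j\geq 1$ from $v$, and $0\le i\le j$,*
$$\mathbb E\ln\varphi_{j-i}(W_i)\le\Big(1-\frac ij\Big)\ln\varphi_j(v).$$

*Proof.* The relative entropy of $W$ with respect to simple random walk is
$$\mathbb E\ln\varphi(W_j)-\ln\varphi_j(v)\le-\ln\varphi_j(v).$$
Under simple random walk, the $Y_i$ of Lemma 3.1 are independent and uniform. So this relative entropy is at least the sum of the relative entropies of the $Y_i$. Each $Y_i$ is distributed as $W_1$, and therefore
$$j\big(\mathbb E\ln\varphi_{j-1}(W_1)-\ln\varphi_j(v)\big)\le-\ln\varphi_j(v).$$
This is the case $i=1$. Iterating it gives the general case. ∎

**Lemma 3.3.** *For $0\le j\le d$ we have $Q^{2j}(v,v)\ge j!/(2d)^j$. Consequently, for every $t_0>0$ there is $c>0$, depending only on $t_0$, such that $m_t(v,v)\ge e^{cdt}$ for all $t\ge t_0$.*

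*Proof.* Let $W$ be simple random walk of length $j\ge1$ from $v$. Let $I$ be uniform on $\{1,\dots,j\}$ and independent of $W$, and write $\mathsf H$ for Shannon entropy. The number of $i$ with $Y_i=Y_I$ has mean $1+(j-1)/d\le2$. By Lemma 3.1 and Jensen's inequality,
$$\mathsf H(W_1\mid W_j)=\mathsf H(Y_I\mid W_j)\ge\mathsf H(Y_I\mid W)\ge\ln(j/2).$$
Hence $\mathsf H(W_j)\le\ln(2d/j)+\mathsf H(W_j\mid W_1)$. By induction, $\mathsf H(W_j)\le\ln((2d)^j/j!)$. The first assertion follows because
$$Q^{2j}(v,v)=\sum_zQ^j(v,z)^2\ge e^{-\mathsf H(W_j)}.$$

Since $(2j)!\le4^jj!^2$, we get
$$m_t(v,v)\ge\sum_{j\le d}\frac{(dt^2/8)^j}{j!}\ge(1+t^2/8)^d.$$
Finally, $m_t(v,v)\ge m_{t_0}(v,v)^{\lfloor t/t_0\rfloor}$. ∎

## 4. Upper bound: three tools

In this section and the next we prove Theorem 1.2. Constants depend only on $B$, and $d$ is large. Put
$$
L=\ln d,\qquad s=\lceil L^{1/10}\rceil,\qquad\delta=e^{-s^2}.
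$$
We use repeatedly that $L^{O(1)}\ll e^s$, that $e^{O(s)}\ll\delta^{-1/10}$, and that $e^{O(s^4)}\ll d^{1/10}$.

### 4.1. The infection and its states

Place *arrows* on each directed edge at the times of independent Poisson processes of rate $1/d$. Initially only $x$ is infected, and an arrow from an infected vertex infects its head. By the memoryless property of the exponential distribution, the time at which $y$ is infected has the law of $dT$. After any stopping time, the future arrows are fresh.

Fix a small constant $c>0$. We say that a task *takes time $t$* if its duration $\sigma$ satisfies $\mathbb E[e^{c\sigma}\mid\text{past}]\le e^{ct}$. These nominal times add, by the supermartingale property: a sequence of tasks whose nominal times sum to at most $t$, on every outcome, takes time $t$. We must show that infecting $y$ takes time $(1+o(1))e^{\beta_0-1}\ell$.

Any attempt that fails is repeated. Summing a geometric series gives the following rules, provided $c$ is small enough.

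- An attempt of duration $O(1)$ that succeeds with probability at least $1/2$ yields a task taking time $O(1)$.
- An attempt of duration $t=O(s)$ that fails with probability $O(e^{-s})$ yields a task taking time $t+1$.

Write $h_j(v)=Q^j(v,y)$, the *value* of $v$ at index $j$. Write $\langle f,g\rangle=\sum_vf(v)g(v)$.

A function $f$ from the vertices to $\{0\}\cup[1/d,1]$ is *available* if every vertex $v$ has at least $\delta d\,f(v)$ infected neighbours. A *restriction* of $f$ is its product with an indicator function. An available function stays available, and its restrictions are available.

A *state* is a pair $(j,f)$, with $f$ available, whose *mass* $M=\langle f,h_j\rangle$ is positive and satisfies
$$h_j(v)\le\delta^2M\quad\text{whenever }f(v)>0. \tag{4.1}$$
Note that $M\le\sum_vh_j(v)=1$.

### 4.2. Growth

The first tool says that, over at most $s$ steps, the infection keeps up with its first moment.

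**Lemma 4.1.** *Let $f$ be available, $0\le i<s$, $0<t=O(s)$ and $a=t^i/i!$. Let $g\ge0$ be a nonzero function on the vertices.*

*(a) Put $\mu=a\langle Q^if,g\rangle$. If $\|g\|_\infty\le\delta^{3/2}\mu$, it takes time $t+2$ to infect a set $U$ with $\langle1_U,g\rangle\ge\delta\mu/2$.*

*(b) Put $\mu=\langle\min(1,aQ^{i+1}f),g\rangle$. If $\|g\|_\infty\le\delta^{3/2}\mu$, it takes time $t+2$ to obtain an available $f'$, vanishing wherever $g$ does, with*
$$\langle f',g\rangle\ge(1-L^{-2})\mu\qquad\text{and}\qquad\|f'\|_1\le e^sa\|f\|_1.$$

*Proof.* For one unit of time, watch the arrows leaving the vertices that are infected at the start. By thinning them, we obtain independent Poisson numbers of *seeds* at the vertices $v$, with means $\delta f(v)$.

A *lineage* is a seed followed by $i$ arrows from the next $t$ units of time. The arrows occur in increasing order of time, and each starts where the previous point ends. Let $Z(v)$ count the lineages ending at $v$, and let $U=\{v:Z(v)>0\}$. Every vertex of $U$ becomes infected, and $\mathbb EZ=\delta aQ^if$.

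We claim that for some $K=e^{O(s)}$, every bounded $\psi\ge0$ and every $v$,
$$
\operatorname{Var}\langle Z,\psi\rangle\le K\|\psi\|_\infty\,\mathbb E\langle Z,\psi\rangle,\qquad\mathbb E\big[Z(v)(Z(v)-1)\big]\le K\delta\,\mathbb EZ(v). \tag{4.2}
$$
The expected sum of a function over tuples of distinct Poisson points is its integral against the product intensity. So we may fix one lineage and integrate over a second.

There are at most $4^{i+1}$ choices for which points of the first lineage are shared and where they occur in the second. The times of the new arrows contribute a factor at most $e^t$. The new points fall into maximal stretches. Summing over the positions in a stretch gives the following factors.

- A stretch that begins with a new seed and ends at a prescribed vertex gives at most $\delta$, since $Q^rf\le1$ for every $r$.
- A nonempty stretch of arrows with both ends prescribed gives an entry of some $Q^r$ with $r\ge1$. This is at most $1/d\le\delta$.
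- A final stretch of arrows, possibly empty and weighted by $\psi$ at its end, gives at most $\|\psi\|_\infty$.

The variance counts only pairs of lineages that share a point, which proves the first inequality in (4.2). A different lineage with the same endpoint has at least one stretch of the first two kinds, which proves the second.

Now suppose that $\|\psi\|_\infty\le\delta^{1/2}\mathbb E\langle Z,\psi\rangle$. Since $Z-1_U\le Z(Z-1)$, the inequalities of Chebyshev and Markov give
$$
\langle1_U,\psi\rangle\ge(1-L^{-3})\,\mathbb E\langle Z,\psi\rangle \tag{4.3}
$$
with probability at least $1-\delta^{1/4}$. Taking $\psi=g$ proves (a).

For (b), let $f'$ be the restriction of $\min(1,Q1_U/\delta)$ to the support of $g$. This function is available. Put
$$F=aQ^{i+1}f,\qquad\rho=\min(1,1/F),\qquad R=\rho\cdot QZ/\delta.$$
On the support of $g$,
$$f'\ge\rho\cdot Q1_U/\delta-(R-1)^+.$$
By (4.3) with $\psi=Q(\rho g)$, the first term contributes at least $(1-L^{-3})\mu$ to $\langle f',g\rangle$, with probability at least $1-\delta^{1/4}$.

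For the second term, $R(v)$ has mean $p=\min(1,F(v))$. By (4.2), its variance is at most $Kp/(\delta d)\le pd^{-1/2}$. If $p\le1/2$, use $(R-1)^+\le2(R-p)^2$. If $p>1/2$, use $(R-1)^+\le|R-p|$. In both cases $\mathbb E(R(v)-1)^+\le2pd^{-1/4}$. So the second term contributes at most $L^{-3}\mu$, except with probability $O(L^3d^{-1/4})$.

Finally, $\mathbb E\|f'\|_1\le a\|f\|_1$, so the bound on $\|f'\|_1$ fails with probability at most $e^{-s}$. ∎

### 4.3. Restarting

The second tool crosses a bottleneck and rebuilds a state on the far side. It also starts the process.

**Lemma 4.2.** *Let $j\ge s^4/2$, $H\ge e^{-(B+2)j}$ and $Y=\{v:h_j(v)\ge H\}$. Suppose that $Y$ contains an infected vertex, or that at least $\delta^4d$ directed edges lead from infected vertices into $Y$. Then it takes time $O(s^2)$ to reach a state $(j',f)$ with*
$$j-O(s^2)\le j'<j,\qquad\langle f,h_{j'}\rangle\ge e^{-O(s^2)}H,\qquad\|f\|_1\le e^{O(s^2)}.$$

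*Proof.* We will use $O(s^2)$ rounds. Each lowers the index by one and lowers values by a factor at most 2. So every vertex $v$ considered at index $i$ has $h_i(v)\ge e^{-(B+3)i}$.

**Good neighbours.** Put $C=e^{4(B+4)}$. Call a neighbour $z$ of such a vertex $v$ *good* if
$$\tfrac12\le h_{i-1}(z)/h_i(v)\le C.$$
Consider the first step of the $1_{\{y\}}$-walk from $v$. By Lemma 3.2 and (3.1), it has $\mathbb E\xi^+\le B+4$ and $\mathbb Ee^{-\xi}\le1$. So it goes to a good neighbour with probability at least $1/4$. Each good neighbour has probability at most $C/d$. Hence $v$ has at least $d/(4C)$ good neighbours.

**One round.** Suppose we have $n$ distinct pairs $(u,v)$, with each $u$ infected. Either all pairs are adjacent, or all have $u=v$. Each good neighbour $z$ of $v$ gives a *successor* $(u',z)$. Here $u'$ is the middle vertex of $\Theta(u,v,z)$ in the first case, and $u'=z$ in the second. The successor is *born* when an arrow $u\to u'$ occurs.

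Different successors of one pair use different directed edges, because $z\mapsto u'$ is injective. If two different pairs have a common successor, then they have different vertices $u$, because $\Theta$ is injective.

Wait for a large constant time $\Lambda$. The number of births is a sum of independent terms, one for each directed edge, and each term is at most $n$. Its mean is at least $\Lambda n/(8C)$. So it is at least half its mean with probability at least $3/4$.

The expected number of pairs of births of the same successor is at most $n^2d(\Lambda/d)^2$. This is at most $n/4$ if $n\le d/(4\Lambda^2)$. In that range, and for $\Lambda$ large, at least $\lceil4C\rceil n$ distinct successors are born with probability at least $1/2$. Keep exactly this many. Thus a round takes time $O(1)$.

**Crossing.** If we start with $\delta^4d$ edges into $Y$, then $O(s^2)$ rounds give more than $d/(4\Lambda^2)$ adjacent pairs. It takes time $O(1)$ for an arrow to cross one of them. So under either hypothesis we obtain an infected vertex of value $H'\ge e^{-O(s^2)}H$.

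**Rebuilding.** From this vertex, perform $k=2s^2$ rounds with pairs $u=v$. We get an infected set $U$ of size $\lceil4C\rceil^k$, with values in $[2^{-k}H',C^kH']$. Lower the index once more. Let $f$ be the restriction of $Q1_U/\delta$ to the vertices with values in $[2^{-k-1}H',C^{k+1}H']$.

Since $|U|\le\delta d$, this function is available, and $\|f\|_1\le|U|/\delta=e^{O(s^2)}$. Counting good neighbours, its mass is at least
$$\frac{|U|}{4C\delta}\,2^{-k-1}H'\ge\frac{(2C)^kH'}{8C\delta}\ge\delta^{-2}C^{k+1}H',$$
where we used $\delta2^k\to\infty$. This gives both (4.1) and the required mass. ∎

### 4.4. Finishing

For the last few steps we grow the infection from $y$ instead.

**Lemma 4.3.** *Let $1\le k=O(s^4)$, and let $U$ be an infected set with $Q^k1_U(y)\ge e^{-(B+2)k}$. Then it takes time $O(k)$ to infect $y$.*

*Proof.* Passage times are symmetric, so we may start an infection at $y$ and bound the time it needs to reach $U$. Put $\varphi_i=Q^i1_U$ and $q_i=e^{-(B+2)i}$. For $i=k,k-1,\dots,0$ we find an infected set $V_i$ with
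$$\langle1_{V_i},\varphi_i\rangle\ge q_i,\qquad|V_i|\le e^{O(k-i)}.$$
We start with $V_k=\{y\}$. The set $V_0$ then meets $U$.

Let $i\ge1$, $C=2B+6$ and $g=\min(\varphi_{i-1},q_i)$. For $v$ with $\varphi_i(v)>0$, put $b=(\ln(q_i/\varphi_i(v)))^+$. By Lemma 3.2 and (3.1), the first step of the $1_U$-walk from $v$ has $\mathbb E\xi^+\le B+3+b/i$. If $i\ge2$, Markov's inequality gives $\xi\le b+C$ with probability at least $1/2$. On that event,
$$\varphi_{i-1}(W_1)\le e^C\max(q_i,\varphi_i(v)).$$
If $i=1$, this last inequality always holds. It follows that
$$Qg(v)\ge\tfrac12e^{-C}\min(q_i,\varphi_i(v)),$$
and so $\langle Q1_{V_i},g\rangle\ge\frac12e^{-C}q_i$.

Let $V_{i-1}$ be the set of vertices hit by an arrow from $V_i$ during a large constant time $\Lambda$. These events are independent. Since $|V_i|=o(d)$, a vertex $z$ is hit with probability between $\frac12\Lambda\,Q1_{V_i}(z)$ and $\Lambda\,Q1_{V_i}(z)$. Thus $\langle1_{V_{i-1}},g\rangle$ has mean $\Omega(\Lambda q_i)$, and its variance is at most $q_i$ times its mean. For $\Lambda$ large, with probability at least $1/2$ it exceeds $q_{i-1}$ and also $|V_{i-1}|\le4\Lambda|V_i|$. So each of the $k$ stages takes time $O(1)$. ∎

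## 5. Upper bound: the phases

The hypothesis of Theorem 1.2 and the bound $Q^\ell(x,y)\le1/d$ give $\ell\ge L/B$. Put
$$j_*=\max(s^4,\ell/d^2).$$
Apply Lemma 4.2 to the infected vertex $x$, with $j=\ell$, to get a first state. We then move from state to state, in *phases*, as long as $j>j_*$.

Let the current state be $(j,f)$, with mass $M=e^{-\beta j}$. Assume that $\beta\le B+1$; this is confirmed in Section 5.5. If the next state $(j',f')$ has mass $M'=e^{-\beta'j'}$, define the *loss* $\lambda$ of the phase by
$$M'=e^{-\lambda}M^{j'/j},\qquad\text{equivalently}\qquad\beta'=\beta+\lambda/j'. \tag{5.1}$$

Let $W$ be a random walk of length $j$ ending at $y$, chosen with probability proportional to $f(W_0)$. Then
$$\mathbb P(W_i=v)=Q^if(v)\,h_{j-i}(v)/M. \tag{5.2}$$
Given $W_0$, it is the $1_{\{y\}}$-walk from $W_0$. Read backwards, it is the $f$-walk from $y$. Put
$$
\theta=\frac M{\delta^2d},\qquad a=L^7e^{\beta s}.
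$$
Define $t$ by $t^{s-1}/(s-1)!=a$. By Stirling's formula,
$$t=(1+o(1))e^{\beta-1}s. \tag{5.3}$$

We use the first of the following four cases that applies.

### 5.1. Case 1: a small population

*Some restriction $f_1$ of $f$ has $\|f_1\|_1\le\delta d$ and $\langle f_1,h_j\rangle\ge L^{-4}M$.*

In particular, this case applies whenever $\|f\|_1\le\delta d$. There is no crowding, since $aQ^sf_1\le a\delta\le1$. We discard the particles that become too valuable.

Condition on $W_0=v$, where $f_1(v)h_j(v)>0$. Put $\xi=\ln(h_{j-s}(W_s)/h_j(v))$ and $p=\mathbb P(\xi\le\mathbb E\xi+1)$. By (3.1),
$$\mathbb E\xi\ge-\tfrac12+(1-p)(\mathbb E\xi+1).$$
Hence $p\ge1/(2(sL+1))\ge L^{-2}$. On the event defining $p$, Lemma 3.2 and (4.1) give
$$
h_{j-s}(W_s)\le e(\delta^2M)^{1-s/j}\le e^2\delta^2M^{1-s/j}=:H,
$$
where we used $j>s^4$.

Let $g$ be the restriction of $h_{j-s}$ to $\{h_{j-s}\le H\}$. Then
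$$
\mu:=\langle\min(1,aQ^sf_1),g\rangle\ge aL^{-2}\langle f_1,h_j\rangle\ge L\,M^{1-s/j}.
$$
Apply Lemma 4.1(b) to $f_1$ with $i=s-1$. In time $t+2$ we obtain $(j-s,f')$, of mass $M'\ge\frac12LM^{1-s/j}$. Since $H\le\delta^2M'$, this is a state. Moreover,
$$\lambda\le-\ln(L/2),\qquad\|f'\|_1\le e^{O(s)}\|f\|_1. \tag{5.4}$$

### 5.2. Case 2: a large population that stays large

*We have $\mathbb P(h_{j-s}(W_s)>\theta)\le2L^{-4}$.*

Now no particle is too valuable, and we must control crowding. Put $\zeta=-\beta s-\ln Q^sf(W_s)$. Lemma 3.2, applied to the first $j-s$ steps of the reversed walk, gives
$$\mathbb E\ln Q^sf(W_s)\le(s/j)\ln M=-\beta s.$$
Thus $\mathbb E\zeta\ge0$. Also $Q^sf(W_s)\ge d^{-s}f(W_0)\ge d^{-s-1}$, so $1+\zeta\le L^2$. In particular, $\min(e^\zeta,L^7)\ge1+\zeta$.

Let $g$ be the restriction of $h_{j-s}$ to $\{h_{j-s}\le\theta\}$. By (5.2),
$$
\begin{aligned}
\mu:=\langle\min(1,aQ^sf),g\rangle
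&=Me^{\beta s}\,\mathbb E\big[\min(e^\zeta,L^7);\ h_{j-s}(W_s)\le\theta\big]\\
&\ge M^{1-s/j}\big(1+\mathbb E\zeta-L^2\cdot2L^{-4}\big)\\
&\ge(1-2L^{-2})M^{1-s/j}.
\end{aligned}
$$
Apply Lemma 4.1(b) with $i=s-1$. In time $t+2$ we obtain $(j-s,f')$ with
$$\lambda\le4L^{-2}. \tag{5.5}$$
Since $\theta\le\delta^2M'$, this is a state.

### 5.3. Case 3: a moderate drop in population

*For some $1\le i\le s$, we have $\mathbb P(\theta<h_{j-i}(W_i)\le\delta^3M)\ge L^{-5}$.*

Let $g$ be the restriction of $h_{j-i}$ to the vertices with values in $(\theta,\delta^3M]$. We have $Q^if\le1$ and, by (5.2), $\langle Q^if,g\rangle\ge L^{-5}M$. Apply Lemma 4.1(b) with $i-1$ in place of $i$ and with $a=1$. This takes time $O(s)$ and gives an available $f'$ of mass at least $L^{-6}M$.

Each vertex contributes at most $\delta^3M$ to this mass, so by restricting $f'$ we may arrange that $L^{-6}M\le M'\le M$. Then $(j-i,f')$ is a state, and
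$$\lambda\le O(s),\qquad\|f'\|_1\le M/\theta=\delta^2d. \tag{5.6}$$

### 5.4. Case 4: a bottleneck

*None of the previous cases applies.*

The restriction of $f$ to $\{h_j>\theta\}$ has total at most $M/\theta=\delta^2d$. Since Case 1 fails, $\mathbb P(h_j(W_0)>\theta)<L^{-4}$. Since Case 2 fails, there is therefore some $1\le i\le s$ with
$$\mathbb P\big(h_{j-i+1}(W_{i-1})\le\theta<h_{j-i}(W_i)\big)\ge L^{-4}/s\ge2L^{-5}.$$
Put $Y=\{v:h_{j-i}(v)>\delta^3M\}$. Since Case 3 fails,
$$\mathbb P\big(h_{j-i+1}(W_{i-1})\le\theta,\ W_i\in Y\big)\ge L^{-5}. \tag{5.7}$$

Let $g(u)$ be the number of neighbours of $u$ in $Y$ if $h_{j-i+1}(u)\le\theta$, and 0 otherwise. For such $u$, the values $h_{j-i}$ of its neighbours sum to at most $d\theta=M/\delta^2$. This has two consequences. First, $\|g\|_\infty\le\delta^{-5}$. Second, the probability in (5.7) is at most $\langle Q^{i-1}f,g\rangle/(\delta^2d)$, so
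$$\langle Q^{i-1}f,g\rangle\ge L^{-5}\delta^2d.$$

Apply Lemma 4.1(a) with $i-1$ in place of $i$ and with $a=1$. In time $O(s)$ we obtain at least $\delta^4d$ edges from infected vertices into $Y$. Lemma 4.2 now gives a state in time $O(s^2)$, with
$$\lambda\le O(s^2),\qquad\|f'\|_1\le e^{O(s^2)}. \tag{5.8}$$

The initial application of Lemma 4.2 also satisfies (5.8), with $\beta=\beta_0$. We count it as a phase of Case 4.

### 5.5. Total loss and total time

Give a phase of Case 3 the *size* $r=s$, and a phase of Case 4 the size $r=s^2$. Such a phase has loss and time at most $O(r)$. By (5.4), (5.6) and (5.8), the bound $\|f\|_1\le\delta d$ then persists for $\Omega(r)$ phases. So it is followed by $\Omega(r)$ consecutive phases of Case 1, unless the procedure stops first.

Each of those phases has loss at most $-\ln(L/2)$, and has a smaller index. In the sum of the increments $\lambda/j'$ of (5.1), they therefore cancel the phase that preceded them. At any moment, at most one phase of Case 3 or 4 is uncancelled.

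All indices are distinct and lie in $[j_*/2,\ell]$. By (5.5), the phases of Case 2 contribute $O(L^{-2}\ln(2\ell/j_*))=O(1/L)$ in total. So at every state,
$$\beta\le\beta_0+O(s^2/j_*)+O(1/L)=\beta_0+o(1).$$
By induction, this confirms the assumption $\beta\le B+1$.

There are at most $\ell/s$ phases of Cases 1 and 2. By (5.3), together they take time at most $(1+o(1))e^{\beta_0-1}\ell$. Charging the other phases to the phases of Case 1 that follow them, we see that they take time $O(\ell/s+s^2)=o(\ell)$.

It remains to finish from a state with $j_*/2\le j\le j_*$. Let $U$ be the infected set. Since $Q1_U\ge\delta f$,
$$Q^{j+1}1_U(y)\ge\delta M\ge e^{-(B+2)(j+1)}.$$
If $j_*=s^4$, Lemma 4.3 infects $y$ in time $O(s^4)=o(\ell)$. This proves Theorem 1.2 for $\ell\le d^2s^4$.

For larger $\ell$, the vertex $y$ is within graph distance $2\ell/d^2$ of $U$. By Lemma 3.3, adjacent vertices $u,v$ satisfy
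$$Q^{2d+1}(u,v)\ge(2e)^{-d}/d\ge e^{-(2d+1)}.$$
So, by the case just proved, infecting a given neighbour of an infected vertex takes time $O(d)$. Reaching $y$ therefore takes time $O(\ell/d)=o(\ell)$. This completes the proof of Theorem 1.2. ∎

## 6. Lower bound, and proof of Theorem 1.1

Fix $0<\varepsilon<1/2$. In this section constants depend only on $\varepsilon$. We show that the pairs in (i) and (ii) have two properties.

**(A)** $m_{(1-\varepsilon)\tau}(x,y)\le e^{-\Omega(d\tau)}$.

**(B)** For some constant $c_0>0$, the terms with $\ell\ge c_0d\tau$ contribute at least $1/2$ to the series (1.1) for $m_{(1+\varepsilon)\tau}(x,y)$.

We use the elementary bound
$$\sum_{\ell<k}z^\ell/\ell!\le(ez/k)^k\qquad(0<k\le z). \tag{6.1}$$

### 6.1. Large $\tau$

Suppose that $\tau\ge\varepsilon$, or that $G$ has $n$ vertices and $\tau\ge t_0:=2\ln n/(\varepsilon d)$. Then
$$m_{\varepsilon\tau}(y,y)\ge e^{c_1d\tau}$$
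for a constant $c_1>0$. In the first case this is Lemma 3.3. In the second it follows from $m_t(y,y)\ge e^{dt}/n$, the contribution of the constant eigenvector.

Now $m_{t+u}(x,y)\ge m_t(x,y)\,m_u(y,y)$. This gives (A), and also $m_{(1+\varepsilon)\tau}(x,y)\ge e^{c_1d\tau}$. For small $c_0$, (6.1) shows that the terms with $\ell<c_0d\tau$ contribute at most $e^{c_1d\tau/2}$ to the latter. This gives (B).

### 6.2. Small $\tau$

Suppose that $G$ has $n$ vertices and $\tau<t_0$. Put $k=c_2\ln n$, with $c_2$ so small that $(edt_0/k)^k\le n^{\varepsilon/2}$. Call $y$ *exceptional* if the terms with $\ell<k$ contribute more than $n^{-\varepsilon/2}$ to $m_{t_0}(x,y)$. Summing over $y$ and using (6.1), at most $n^\varepsilon$ vertices are exceptional.

For any other $y$, the terms with $\ell\ge k$ contribute at least $1/2$ to $m_\tau(x,y)=1$. Since $k=\Omega(d\tau)$, this gives (B). Also
$$m_{(1-\varepsilon)\tau}(x,y)\le n^{-\varepsilon/2}+(1-\varepsilon)^k,$$
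which gives (A).

### 6.3. Conclusion

By (1.1) and (A), $\mathbb P(T\le(1-\varepsilon)\tau)\le e^{-\Omega(d\tau)}$.

Put $t=(1+\varepsilon)\tau$. By (B) and (1.3), some term of (1.1) with $\ell\ge c_0d\tau$ is at least $\ell^{-2}$. Write $Q^\ell(x,y)=e^{-\beta_0\ell}$. Since $\ell!\ge(\ell/e)^\ell$,
$$e^{\beta_0-1}\le\ell^{2/\ell}\,dt/\ell=(1+o(1))\,dt/\ell.$$
In particular, $\beta_0$ is bounded. Theorem 1.2 gives $\mathbb ET\le(1+o(1))t$ and, by Markov's inequality,
$$\mathbb P(T>(1+2\varepsilon)\tau)\le e^{-\Omega(d\tau)}.$$
Replacing $\varepsilon$ by $\varepsilon/3$ proves Theorem 1.1. ∎

## 7. Successive paths

We prove Theorem 1.3 by induction on $k$, treating both weight distributions at once. The case $k=1$ follows from Theorem 1.1. Since $X_{k+1}\ge T$, only the upper bound needs proof.

We may assume that $\varepsilon<1$ and that $(x,y)$ satisfies (1.2) with $\varepsilon/2$ and a constant $c\le1$. Note that $\ln d\le d\tau=O(d)$.

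### 7.1. Cheap paths leave room for detours

Let $e=(u,v)$ be a directed edge. Each $z\in N(v)$ gives a *detour* $u,z',z,v$, where $\Theta(u,v,z)=(u,z',z)$. Let $E_e$ be the set of middle edges $z'z$ of these $d$ detours. As $z\mapsto z'$ is a bijection, each vertex lies on at most two edges of $E_e$. For the same reason, each edge lies on at most four detours, and is the middle edge of at most two.

Call an $x$–$y$ path *ordinary* if it has at most $6d\tau$ edges, and at most $d/(4k)$ edges in each $E_e$. With high probability, every $x$–$y$ path of cost at most $2\tau$ is ordinary. Indeed, the expected number of such paths that are too long is at most
$$\sum_{\ell>6d\tau}\frac{(2d\tau)^\ell}{\ell!}\le\sum_{\ell>6d\tau}(e/3)^\ell=o(1). \tag{7.1}$$

For the other condition, put $r=\lceil d/(4k)\rceil$. Choose the positions of $r$ steps that lie in some $E_e$. Given the vertex at which the first of them starts, there are at most $2d^2$ choices for $e$. A step of simple random walk lies in $E_e$ with probability at most $2/d$. So the expected number of offending paths is at most
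$$e^{2d\tau}\,2^{6d\tau}\cdot2d^2(2/d)^r=o(1).$$

### 7.2. Deleting a fixed set of paths

Let $D$ be a fixed union of $k$ edge-disjoint ordinary paths, and let $T_D$ be the least cost of an $x$–$y$ path avoiding $D$. Put $\omega=c/(24k)$.

Each $e\in D$ has at least $d/2-4k$ detours avoiding $D$, and $\Omega(d)$ of these can be chosen edge-disjoint. So, except with probability $e^{-\Omega(d)}$, every edge of $D$ has a detour outside $D$ of cost at most $\omega$.

Independently of the weights outside $D$, all edges of $D$ have weight greater than $\omega$ with probability at least $e^{-2\omega|D|}\ge e^{-cd\tau/2}$. When both events occur, $T=T_D$. Therefore
$$
\mathbb P\big(T_D>(1+\varepsilon)\tau\big)\le e^{-\Omega(d)}+e^{cd\tau/2}\,\mathbb P\big(T>(1+\varepsilon)\tau\big)\le e^{-c'd\tau}, \tag{7.2}
$$
where $c'>0$ depends only on $k$ and $\varepsilon$.

### 7.3. Deleting the first $k$ paths

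Let $\eta=\min(\varepsilon/4,c'/(12k))$. Take a union bound over $k$-tuples of edge-disjoint ordinary paths. The costs of these paths are independent of each other and of $T_D$. So (7.2) gives
$$
\mathbb P\big(X_{k+1}>(1+\varepsilon)\tau\big)\le\mathbb P\big(X_k>(1+\eta)\tau\big)+o(1)+m_{(1+\eta)\tau}(x,y)^k\,e^{-c'd\tau}.
$$
By (7.1) and $m_\tau=1$, we have $m_{(1+\eta)\tau}\le e^{6\eta d\tau}+1$. So the last term is $o(1)$. The first is at most $\eta$, by the inductive hypothesis. In a finite graph we have excluded at most $n^{\varepsilon/2}+n^\eta\le n^\varepsilon$ vertices $y$. This proves Theorem 1.3. ∎

## 8. Mixing and time constants

*Proof of Corollary 1.4.* The rate-1 walk at time $dt$ has transition probabilities $e^{-dt}m_t(x,y)$. At $t=(1+\varepsilon)\ln n/d$, these are at least $1/(2n)$ for all but $o(n)$ vertices $y$, and for those vertices $m_t(x,y)\ge1$. At $t=(1-\varepsilon)\ln n/d$, we have $\sum_ym_t(x,y)=n^{1-\varepsilon}$. So $\tau=(1+o(1))\ln n/d$ for all but $o(n)$ vertices $y$, and Theorem 1.1(ii) applies. ∎

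*Proof of Corollary 1.5.* Put $\Lambda(\theta)=\sum_{a\in S}e^{\langle\theta,a\rangle}$ and $\nu(v)=\sup_\theta\langle\theta,v\rangle/\Lambda(\theta)$. By Theorem 1.1(i), it suffices to show that $\tau(0,jv)/j\to\nu(v)$ for each fixed $S$.

Let $W^\theta$ be the continuous-time walk from 0 that jumps by $a$ at rate $e^{\langle\theta,a\rangle}$. Then
$$
m_t(0,z)=e^{t\Lambda(\theta)-\langle\theta,z\rangle}\,\mathbb P(W^\theta_t=z). \tag{8.1}
$$
Bounding the probability by 1 gives $\tau(0,jv)\ge j\nu(v)$.

Conversely, let $t>\nu(v)$, and let $\theta$ minimise $t\Lambda(\theta)-\langle\theta,v\rangle$. The minimum is positive, and $W^\theta_{jt}$ has mean $jv$. By Chebyshev's inequality, some $z$ within $O(\sqrt j)$ of $jv$ has $\mathbb P(W^\theta_{jt}=z)=\Omega(j^{-r/2})$. So (8.1) gives $\tau(0,z)\le jt$ for large $j$.

Since $m_{t+u}(x,y)\ge m_t(x,z)\,m_u(z,y)$, the critical time satisfies the triangle inequality. Hence $\tau(0,jv)\le jt+O(\sqrt j)$, as required. ∎
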